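\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\bp}{\mathbf{P}}
\newcommand{\be}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mz}{\mathbf{0}}

\begin{document}

\title{Truncation of non-summable long-range percolation\\ via Jensen's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that long-range percolation on $\Z^d$ with infinite
expected degree still percolates when all sufficiently long edges are removed,
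and that the percolation probability tends to $1$ with the cutoff. This is due
to B\"aumler for $d\geq 3$, and was extended to $d\geq 2$ by Hartarsky, Severo,
and Teixeira. Our proof covers all $d\geq 2$. One application of Jensen's
inequality reduces the problem to a nearest-neighbour model on $\Z^2$, where the
classical Peierls argument applies. The same comparison shows that an isotropic
model in dimension $d\geq 3$ percolates once its expected degree exceeds $110$.
\end{abstract}

\noindent{\small {\sl MSC Class}: 82B43, 60K35.
{\sl Keywords}: Long-range percolation, truncation, Jensen's inequality.}

\tableofcontents

\section{Introduction}

Let $(p_x)_{x\in\Z^d}$ be numbers in $[0,1)$ with $p_x=p_{-x}$ and $p_\mz=0$.
Declare the edges $\{x,y\}\subset\Z^d$ open independently, with probabilities
$p_{x-y}$. Denote by $K_\mz$ the open cluster of the origin, and by $K_\mz^n$ its
cluster after all edges $\{x,y\}$ with $\|x-y\|>n$ have been removed. If
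\begin{equation}\label{eq:non-summable}
	\sum_{x\in\Z^d}p_x=\infty,
\end{equation}
then $K_\mz$ is almost surely infinite, simply because the origin has infinitely
many neighbours. The {\sl truncation question} is whether $K_\mz^n$ can be infinite
for a finite $n$. One-dimensional models of finite range do not percolate, so we
have to require that
\begin{equation}\label{eq:two directions}
	\text{there are linearly independent $u,v\in\Z^d$ with $p_u,p_v>0$.}
\end{equation}

\subsection{Main results}

\begin{theorem}\label{theo:main}
	Let $d\geq 2$. Under \eqref{eq:non-summable} and \eqref{eq:two directions},
	\begin{equation}\label{eq:limit}
		\lim_{n\to\infty}\p\left(|K_\mz^n|=\infty\right)=1,
	\end{equation}
	and in particular $\p(|K_\mz^n|=\infty)>0$ for some $n$. More precisely,
	whenever $p_u>0$ and $n\geq\|u\|$,
	\begin{equation}\label{eq:quantitative}
		\p\left(|K_\mz^n|<\infty\right)\leq\frac{32}{p_u^2}
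		\exp\Bigg(-\frac12\sum_{x\notin\R u,\ \|x\|\leq n}p_x\Bigg).
	\end{equation}
\end{theorem}

This contains the main theorem of B\"aumler \cite[Theorem 1.1]{Bau}, which gives
\eqref{eq:limit} for $d\geq 3$ when $(p_x)$ is non-summable, invariant under
coordinate reflections, and irreducible. Indeed, irreducibility means that
$\{x:p_x>0\}$ generates $\Z^d$, which implies \eqref{eq:two directions}.

The method also gives the second result of \cite{Bau}. Call $(p_x)$
{\sl isotropic} if it is invariant under permutations and sign changes of the
coordinates.

\begin{theorem}\label{theo:isotropic}
	Let $d\geq 3$, and let $(p_x)$ be isotropic with $\Lambda=\sum_x p_x<\infty$.
	Then
	\begin{equation*}
		\p\left(|K_\mz|<\infty\right)\leq 90\,e^{-\Lambda/20}.
	\end{equation*}
\end{theorem}

As $90<e^{9/2}$, the right-hand side is smaller than $e^{-\Lambda/110}$ for
$\Lambda\geq 110$. Hence \cite[Theorem 1.2]{Bau} holds with $110$ in place of the
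constants $10^{400}$ (for $d=3$) and $10^{26}$ (for $d\geq 4$).

\subsection{Related work}

The truncation question goes back to Sidoravicius, Surgailis, and Vares
\cite{SSV}. It was answered under additional hypotheses in
\cite{SSV,MSV,FLS,FL,LS,CL}, often by comparison with a nearest-neighbour model;
see \cite{ELV} for oriented graphs. B\"aumler \cite{Bau} treated $d\geq 3$ by a
second moment estimate for long-range unpredictable paths.

Hartarsky, Severo, and Teixeira \cite[Theorem 1.6]{HST} answered the question
under \eqref{eq:non-summable} and \eqref{eq:two directions} alone, so this level
of generality is due to them. They derive it from a far more general theorem on
weighted graphs. That proof introduces cohesive cutsets, couples percolation to
a variant of Karger's contraction algorithm, and bounds the law of the output of
the algorithm in terms of an isoperimetric profile, which is then estimated for
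the truncated model. The proof of Theorem \ref{theo:main} below needs no
isoperimetry, contraction algorithm, or second moment. Its only inputs are
Jensen's inequality and planar duality. For the corresponding question about
summable supercritical models, see M\"onch \cite{Mon}.

Several ingredients are borrowed. Comparing percolation models through the
probability of missing a given set is an idea of McDiarmid \cite{McD} and
Kuulasmaa \cite{Kuu}, and related comparisons between independent and correlated
random sets occur in submodular optimization \cite{CCPV}. Combining fixed steps
with long steps drawn proportionally to $p_x$ is taken from \cite{Bau}. Lemma
\ref{lem:peierls} is a standard Peierls estimate. Lemma \ref{lem:paths} follows
the second moment method of Cox and Durrett \cite{CD} and of Benjamini,
Pemantle, and Peres \cite{BPP}. Its random path has independent contributions
from all scales, as in H\"aggstr\"om and Mossel \cite{HM}, and handles unequal
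steps by monotonicity, as in \cite[Proposition 2.2]{Bau}. What we have not found
elsewhere is the comparison in Proposition \ref{prop:comparison}.

\paragraph*{Outline of the paper}
Fix $u$ with $p_u>0$, and think of vertices reached on a line parallel to $u$ as
particles. Each particle can leave the line through many edges of small
probability and large total weight $\lambda$. By Jensen's inequality, the chance
of hitting any given target does not increase if all particles instead make
{\sl the same} random jump, after which each is deleted with probability
$e^{-\lambda}$. A common jump preserves relative positions. What remains is
therefore percolation on $\Z^2$ with parameters $p_u$ and $1-e^{-\lambda}$.

Section \ref{sec:survival} contains two auxiliary estimates, Section
\ref{sec:proofs} the comparison and the proofs of the theorems, and Section
\ref{sec:potts} the consequences for the Potts model. {\bf The whole proof of
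Theorem \ref{theo:main} is in Sections \ref{sec:peierls}, \ref{sec:setup}, and
\ref{sec:proofmain}.}

\subsection{Open problems}

B\"aumler conjectures that expected degree larger than $10$ suffices for
irreducible isotropic models in all dimensions $d\geq 2$
\cite[Conjecture 1.5]{Bau}. Theorem \ref{theo:isotropic} reaches neither this
constant nor $d=2$. Our comparison suggests the following question.

\begin{question}
	Let $w_1,w_2,\ldots$ be non-zero integers. Put $A_0=\{0\}$, and form $A_k$ by
	deleting each point of $A_{k-1}+\{0,w_k\}$ independently with probability
	$\eps$. Is the survival probability smallest when all $w_k$ are equal?
\end{question}

\section{Two survival estimates}\label{sec:survival}

\subsection{Contours in the square lattice}\label{sec:peierls}

\begin{lemma}\label{lem:peierls}
	Let $\eta,\eps\in(0,1)$. Open the nearest-neighbour edges of $\Z^2$
	independently, the horizontal ones with probability $\eta$ and the vertical
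	ones with probability $1-\eps$. Let $C$ be the set of vertices reached from
	the origin by open paths that never step down. Then
	$\p(|C|<\infty)\leq 32\eps/\eta^2$.
\end{lemma}

\begin{proof}
	If the connected set $C$ is finite, it is surrounded by a simple circuit of
	the dual lattice that crosses only edges between $C$ and its complement (see
	\cite[Section 11.2]{Gri}). Since $C$ has no vertex below the origin, this
	circuit crosses the edge $\{(0,-1),(0,0)\}$. Follow it counterclockwise,
	starting with that crossing. It makes $m$ steps to the left and $m$ steps to
	the right, for some $m\geq 1$. Each step to the left crosses a vertical edge
	whose lower endpoint is in $C$, so this edge is closed. Each vertical step
	crosses a closed horizontal edge.

	The circuit is determined by the directions of its $2m$ horizontal steps and
	the signed length $j\in\Z$ of the vertical run that follows each of them. Thus
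	\begin{equation*}
		\p(|C|<\infty)\leq\sum_{m\geq 1}2^{2m}\eps^m
		\Bigg(\sum_{j\in\Z}(1-\eta)^{|j|}\Bigg)^{2m}
		\leq\sum_{m\geq 1}\left(\frac{16\eps}{\eta^2}\right)^m .
	\end{equation*}
	This is at most $32\eps/\eta^2$ if $16\eps/\eta^2\leq 1/2$, and otherwise
	there is nothing to prove.
\end{proof}

\subsection{Unpredictable paths}\label{sec:paths}

The next lemma is used only for Theorem \ref{theo:isotropic}. The
{\sl $\eps$-thinning} of a set is obtained by deleting each of its points
independently with probability $\eps$. We write
$A\pm B=\{a\pm b:a\in A,\,b\in B\}$.

\begin{lemma}\label{lem:paths}
	Let $V_1,V_2\subset\Z^d$ each be closed under addition, and suppose that any
	$v_1\in V_1$ and $v_2\in V_2$ are linearly independent. Let
	$W_1,W_2,\ldots\subset\Z^d$ be finite sets such that every $W_k-W_k$ meets
	both $V_1$ and $V_2$. Put $A_0=\{\mz\}$, and let $A_k$ be the $\eps$-thinning
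	of $A_{k-1}+W_k$. Then $\p(A_k=\emptyset)\leq 90\eps$ for all $k$.
\end{lemma}

\begin{proof}
	We first construct a random path. For integers $j,m\geq 0$, let the
	{\sl group} $G_{j,m}$ consist of the $4^j$ odd multiples of $2^j$ in the
	interval $(2m8^j,2(m+1)8^j]$. The groups partition the positive integers. Give
	$G_{j,m}$ type $1$ if $m$ is odd and type $2$ if $m$ is even. For $t$ in a
	group of type $i$, fix $x_t,y_t\in W_t$ with $y_t-x_t\in V_i$. Independently
	for each group $G$, choose $U_G$ uniformly in $\{0,\ldots,|G|\}$. Set
	$\gamma_0=\mz$ and, for $t\in G$,
	\begin{equation*}
		\gamma_t-\gamma_{t-1}=
		\begin{cases}
			y_t&\text{if $t$ is among the $U_G$ smallest elements of $G$},\\
			x_t&\text{otherwise}.
		\end{cases}
	\end{equation*}
	Let $\varphi$ be an independent copy of $\gamma$, and write $\bp$ and $\be$
	for probability and expectation over these paths. Put $a(r)=1$ for
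	$1\leq r\leq 5$ and $a(r)=16^{-j}$ for $6\cdot 8^j\leq r<6\cdot 8^{j+1}$, so
	that $\sum_{r\geq 1}a(r)=5+42\sum_{j\geq 0}2^{-j}=89$. We claim that for
	$0=t_0<t_1<\dots<t_\ell$,
	\begin{equation}\label{eq:meetings}
		\bp\left(\gamma_{t_i}=\varphi_{t_i}\text{ for }i=1,\ldots,\ell\right)
		\leq\prod_{i=1}^{\ell}a(t_i-t_{i-1}).
	\end{equation}
	Indeed, if $t_\ell-t_{\ell-1}\geq 6\cdot 8^j$, then $(t_{\ell-1},t_\ell]$
	contains two groups $G=G_{j,m}$ and $G'=G_{j,m+1}$. Condition on $\varphi$ and
	on all variables defining $\gamma$ except $U_G$ and $U_{G'}$. This determines
	$\gamma$ up to time $t_{\ell-1}$. Changing one of the two remaining variables
	moves $\gamma_{t_\ell}$ by an element of $\pm V_1$, and changing the other
	moves it by an element of $\pm V_2$. So $(U_G,U_{G'})\mapsto\gamma_{t_\ell}$
	is injective, and $\gamma_{t_\ell}=\varphi_{t_\ell}$ has conditional
	probability at most $16^{-j}$. Induction on $\ell$ gives \eqref{eq:meetings}.

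	We may assume that $\eps<1/90$. Then $\delta=\eps/(1-\eps)$ satisfies
	$89\delta\leq 90\eps<1$. Realize the thinnings by keeping each pair $(t,z)$,
	with $t\geq 1$ and $z\in\Z^d$, independently with probability $1-\eps$. Define
	a function of the kept pairs by
	\begin{equation*}
		Z=(1-\eps)^{-k}\,\bp\big((t,\gamma_t)\text{ is kept for }t=1,\ldots,k\big).
	\end{equation*}
	Then $\E[Z]=1$, and $Z>0$ implies $A_k\neq\emptyset$. Expanding the product
	below and using \eqref{eq:meetings}, we obtain
	\begin{equation*}
		\E[Z^2]=\be\Bigg[\prod_{t=1}^k
		\left(1+\delta\mathbf{1}_{\{\gamma_t=\varphi_t\}}\right)\Bigg]
		\leq\sum_{\ell\geq 0}(89\delta)^\ell\leq\frac{1}{1-90\eps}.
	\end{equation*}
	By the Cauchy--Schwarz inequality, $\p(Z>0)\geq 1-90\eps$.
\end{proof}

\section{Proofs of the Theorems}\label{sec:proofs}

\subsection{The general setup}\label{sec:setup}

Fix a linear map $h:\R^d\to\R$, the {\sl height}, and $u\in\Z^d$ with $h(u)=0$.
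Call a subset of $\Z^d$ {\sl flat} if it is finite and $h$ is constant on it. Let
$\lambda>0$, and let $W$ be a random flat subset of $\{h>0\}$ such that
\begin{equation}\label{eq:load}
	\lambda\,\p(x\in W)\leq p_x\quad\text{for all }x\in\Z^d.
\end{equation}
For Theorem \ref{theo:main}, $W$ will be a single random point. Let
$(A_k)_{k\geq 0}$ be the Markov chain on flat sets that starts at $A_0=\{\mz\}$
and moves from $A$ to $A'$ as follows, using fresh randomness each time.
\begin{enumerate}
	\item Open each edge $\{y,y+u\}$ independently with probability $p_u$, and let
	$B\supseteq A$ be the set of vertices joined to $A$ by these edges. As
	$p_u<1$, this set is almost surely finite. If $u=\mz$, put $B=A$.
	\item Sample $W$, and let $A'$ be the $e^{-\lambda}$-thinning of $B+W$, in
	which each point is deleted independently with probability $e^{-\lambda}$.
\end{enumerate}

\begin{proposition}\label{prop:comparison}
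	For every $k\geq 0$ one has $\p(|K_\mz|\leq k)\leq\p(A_k=\emptyset)$.
\end{proposition}

\begin{proof}
	In the long-range model, let $R_k$ be the set of starting points of open paths
	along which $h$ never decreases and strictly increases at least $k$ times. In
	particular, $R_0=\Z^d$. Put $f_k(A)=\p(A\cap R_k=\emptyset)$. We claim that
	\begin{equation}\label{eq:one step}
		f_{k+1}(A)\leq\E\left[f_k(A')\right]\quad\text{for every flat set $A$}.
	\end{equation}
	Both sides equal $1$ for $A=\emptyset$, so let $A$ be non-empty, of height $t$.
	Construct $B$ from the edges of the long-range model itself, and let
	$R=R_k\cap\{h>t\}$. The set $B$ depends only on edges inside $\{h=t\}$, and
	$R$ only on edges inside $\{h>t\}$. Hence $B$, $R$, and the edges between
	$\{h=t\}$ and $\{h>t\}$ are independent.

	If $A\cap R_{k+1}=\emptyset$, then all edges between $B$ and $R$ are closed.
	Given $B$ and $R$, the probability that they are all closed is
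	\begin{equation*}
		\prod_{x\in\Z^d}(1-p_x)^{|(B+x)\cap R|}
		\leq\exp\Bigg(-\lambda\,\E_W\Bigg[\sum_{x\in W}|(B+x)\cap R|\Bigg]\Bigg)
		\leq\E_W\left[e^{-\lambda|(B+W)\cap R|}\right],
	\end{equation*}
	where $\E_W$ averages over $W$ only. The first inequality uses
	$1-p_x\leq e^{-p_x}$ and \eqref{eq:load}. The second uses Jensen's inequality
	and $B+W=\bigcup_{x\in W}(B+x)$. The right-hand side is exactly
	$\p(A'\cap R=\emptyset\mid B,R)$, so
	$f_{k+1}(A)\leq\p(A'\cap R=\emptyset)$. Since $A'$ lies in $\{h>t\}$ and is
	independent of $R$, the last probability equals $\E[f_k(A')]$. This proves
	\eqref{eq:one step}.

	If $\mz\in R_k$, then $K_\mz$ contains vertices of $k+1$ different heights.
	Applying \eqref{eq:one step} $k$ times, we conclude that
	\begin{equation*}
		\p(|K_\mz|\leq k)\leq f_k(\{\mz\})\leq\E[f_0(A_k)]=\p(A_k=\emptyset).
		\qedhere
	\end{equation*}
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}\label{sec:proofmain}

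Let $p_u>0$ and $n\geq\|u\|$. Choose a linear map $h$ that vanishes at $u$ but at
none of the finitely many $x\in\Z^d\setminus\R u$ with $\|x\|\leq n$; the scalar
product with a generic vector of $u^\perp$ will do. Let
$S=\{x\in\Z^d:h(x)>0,\ \|x\|\leq n\}$. As $p_x=p_{-x}$,
\begin{equation*}
	\lambda:=\sum_{x\in S}p_x=\frac12\sum_{x\notin\R u,\ \|x\|\leq n}p_x.
\end{equation*}
We may assume that $\lambda>0$, since otherwise \eqref{eq:quantitative} is
trivial. Let $W=\{X\}$, where $\p(X=x)=p_x/\lambda$ for $x\in S$. Then
\eqref{eq:load} holds for the truncated probabilities
$p_x\mathbf{1}_{\{\|x\|\leq n\}}$.

If $X_1,X_2,\ldots$ are the successive samples of $X$, the chain has the form
\begin{equation*}
	A_k=X_1+\dots+X_k+\{ju:j\in D_k\},\qquad D_k\subset\Z,\quad D_0=\{0\}.
\end{equation*}
Here $D_{k+1}$ arises from $D_k$ by spreading along nearest-neighbour edges of
$\Z$, each open with probability $p_u$, and then taking the
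$e^{-\lambda}$-thinning. In the model of Lemma \ref{lem:peierls} with $\eta=p_u$
and $\eps=e^{-\lambda}$, the set of sites at which the paths defining $C$ enter
row $k$ evolves by the same rule. Each row of $C$ is almost surely finite, so $C$
is finite if one of these sets is empty. Proposition \ref{prop:comparison},
applied to the truncated model, and Lemma \ref{lem:peierls} now give
\begin{equation*}
	\p(|K_\mz^n|\leq k)\leq\p(D_k=\emptyset)\leq\p(|C|<\infty)
	\leq\frac{32e^{-\lambda}}{p_u^2}.
\end{equation*}
Letting $k\to\infty$ proves \eqref{eq:quantitative}.

Finally, take $u,v$ as in \eqref{eq:two directions}. Every $x\neq\mz$ lies
outside $\R u$ or outside $\R v$. By \eqref{eq:non-summable}, one of the sums
$\sum_{x\notin\R u}p_x$ and $\sum_{x\notin\R v}p_x$ is therefore infinite.
Applying \eqref{eq:quantitative} to the corresponding vector proves
\eqref{eq:limit}. \qed

\subsection{Proof of Theorem \ref{theo:isotropic}}\label{sec:proofisot}

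We may assume that $\Lambda>0$. This time we take $u=\mz$, and $W$ will be a
random triangle. Let $m=\lfloor d/3\rfloor$, choose $\xi_1,\ldots,\xi_m\in\R$
linearly independent over $\mathbb{Q}$, and define $\pi:\R^d\to\R^3$ by
\begin{equation*}
	\pi(x)=\sum_{j=1}^m\xi_j\,(x_{3j-2},x_{3j-1},x_{3j}).
\end{equation*}
Let $h(x)$ be the sum of the three coordinates of $\pi(x)$, and set
\begin{equation*}
	S=\left\{x\in\Z^d:h(x)>0,\ \pi(x)\notin\R(1,1,1)\right\}.
\end{equation*}

We first bound the weight of $S$. A point $x\in\Z^d$ has $\pi(x)\neq\mz$ as soon
as one of its first $3m$ coordinates is non-zero. By permutation invariance,
these points have total weight at least $3m\Lambda/d\geq 3\Lambda/5$. Moreover,
for $y\in\R^3\setminus\{\mz\}$, at least two of the eight choices of signs in
$(\pm|y_1|,\pm|y_2|,\pm|y_3|)$ give a vector outside $\R(1,1,1)$ with positive
sum. If $|y_1|=|y_2|=|y_3|$, use exactly one minus sign. Otherwise, use plus
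signs for the two largest entries and either sign for the third. Invariance under
sign changes therefore yields
\begin{equation}\label{eq:weight}
	\sum_{x\in S}p_x\geq\frac14\cdot\frac{3\Lambda}{5}=\frac{3\Lambda}{20}.
\end{equation}

Let $\rho$ permute each of the triples $(x_{3j-2},x_{3j-1},x_{3j})$ cyclically, in
the same way. It preserves $h$, $S$, and $(p_x)$. Choose $X\in S$ with
probability proportional to $p_x$, and put $W=\{X,\rho X,\rho^2X\}$. This is a
flat subset of $\{h>0\}$ whose three points have the same law. By
\eqref{eq:weight}, it satisfies \eqref{eq:load} with $\lambda=\Lambda/20$.

The set $\pi(W)$ is a non-degenerate equilateral triangle, parallel to the plane
$(1,1,1)^\perp$. The directions of its six oriented sides are thus spaced by
$60^\circ$ in that plane. Fix polar coordinates in the plane. Let $V_1$,
respectively $V_2$, be the set of $v\in\Z^d$ for which $\pi(v)$ is a non-zero
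vector of the plane with angle in $[0^\circ,60^\circ)$, respectively
$[60^\circ,120^\circ)$. Both sets are closed under addition, any $v_1\in V_1$ and
$v_2\in V_2$ are linearly independent, and $W-W$ always meets both sets. So Lemma
\ref{lem:paths} applies conditionally on the successive samples of $W$. Together
with Proposition \ref{prop:comparison}, it gives
\begin{equation*}
	\p(|K_\mz|\leq k)\leq\p(A_k=\emptyset)\leq 90\,e^{-\Lambda/20}.
\end{equation*}
Letting $k\to\infty$ completes the proof. \qed

\section{Applications to the Potts model}\label{sec:potts}

As in \cite{FL,Bau}, both theorems pass to the $q$-state Potts model, $q\geq 2$.
Let $J:\Z^d\to[0,\infty)$ be even, with $J_\mz=0$. For summable $J$, let $\mu_J$
be the Gibbs measure with formal weights
$\exp(\sum_{\{x,y\}}J_{x-y}\mathbf{1}_{\{\sigma_x=\sigma_y\}})$ and constant
boundary condition $1$.

\begin{corollary}
	If $J$ is not summable and its support is not contained in a line, then
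	$\mu_{J^n}(\sigma_\mz=1)\to 1$ as $n\to\infty$, where
	$J^n_x=J_x\mathbf{1}_{\{\|x\|\leq n\}}$. If $d\geq 3$ and $J$ is summable and
	isotropic, then
	$\mu_J(\sigma_\mz\neq 1)\leq 90\exp\big(-\frac{1}{40q}\sum_x(J_x\wedge 1)\big)$.
\end{corollary}

\begin{proof}
	For summable $J$, the Fortuin--Kasteleyn comparison \cite{ACCN} states that
	$\mu_J(\sigma_\mz\neq 1)\leq\frac{q-1}{q}\,\p(|K_\mz|<\infty)$, where the
	percolation model has $p_x=(1-e^{-J_x})/(1+(q-1)e^{-J_x})$. Since
	$p_x\geq(J_x\wedge 1)/(2q)$, the two claims follow from Theorems
	\ref{theo:main} and \ref{theo:isotropic}.
\end{proof}

\end{document}
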